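\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newcommand\KK{{\mathbb K}}
\newcommand\FF{{\mathbb F}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\EE{{\mathbb E}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cP{{\mathcal P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
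\newtheorem{question}{Question}

\title{The scaling limits and the total correlation of a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how strongly disjoint sets of elements can be correlated in a uniformly random basis of a matroid.
Count the elements that the basis has in each of $k$ disjoint sets.
We show that the scaling limits of these count vectors are exactly the log-concave probability measures on $\RR^k$, and that all of them occur over every field.
In particular, two disjoint sets of a binary matroid can have a correlation coefficient arbitrarily close to $+1$.
We also show that, over every field, conditioning on a single element of a matroid of rank $r$ can raise the expected count in a set by $r^{1/2-o(1)}$.
The upper bound from Hodge theory is $\sqrt r$.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
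The edges of a random spanning tree repel each other, while the vectors of a random basis need not.
This article determines how much of the repulsion survives for large sets of vectors.

Let us begin with a connected graph and a uniformly random spanning tree.
Any two edges are negatively correlated \cite{BSST}.
Feder and Mihail \cite{FM} extended this to increasing events that depend on disjoint sets of edges.
So the numbers of tree edges in disjoint sets have non-positive covariances. See \cite{GLP} for a Gaussian limit theorem for these numbers.

Now let $B$ be a uniformly random basis of a vector configuration over a field $\KK$, or of a matroid; our reference for matroids is \cite{Oxley}.
Huh and Wang \cite{HW} asked how large the ratio $\Pr(i,j\in B)/(\Pr(i\in B)\Pr(j\in B))$ can be.
Schr\"oter \cite{Sch} calls its supremum over all $\KK$-representable matroids the \emph{correlation constant} $\beta_\KK$.
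A bound on this constant says little about sets, because the errors of many pairs add up.
This suggests two further questions.

\begin{question}\label{Q:sets}
How strongly can $|B\cap S|$ and $|B\cap T|$ be correlated for disjoint sets $S$ and $T$? Which joint distributions do such counts have?
\end{question}

\begin{question}\label{Q:element}
How much positive correlation can one element have with all other elements together?
\end{question}

We make them precise as follows.

\begin{definition}\label{def:limit}
The \emph{count vector} of pairwise disjoint sets $S_1,\dots,S_k$ of elements of a matroid is $X=(|B\cap S_1|,\dots,|B\cap S_k|)$.
A probability measure $\mu$ on $\RR^k$ is a \emph{scaling limit} of a class $\cC$ of matroids if there are count vectors $X_n$ of matroids in $\cC$, points $z_n\in\RR^k$ and numbers $\sigma_n\to\infty$ such that $(X_n-z_n)/\sigma_n$ converges in distribution to $\mu$.
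The scaling limits of the field $\KK$ are those of the $\KK$-representable matroids.
\end{definition}

\begin{definition}\label{def:tau}
Let $i$ be an element of a matroid $M$ that is neither a loop nor a coloop. Its \emph{total correlation} is
\[
\tau(M;i)\coloneqq\sum_{j\neq i}\max\bigl\{0,\ \Pr(j\in B\mid i\in B)-\Pr(j\in B\mid i\notin B)\bigr\}\enspace .
\]
We write $\tau_\KK(r)$ for the supremum of $\tau(M;i)$ over all $\KK$-representable matroids of rank at most~$r$.
\end{definition}

Seymour and Welsh \cite{SW} found the first positively correlated pair, in a binary matroid on eight elements.
The bounds $\frac87\le\beta_\KK\le2$ are due to Schr\"oter \cite{Sch} and to Huh, Schr\"oter and Wang \cite{HSW}.
For general matroids Divoux and Wang have raised the lower bound to $\frac43$; see the account in \cite[Section~1.5]{LL}.
The upper bound comes from the Hodge--Riemann relations.
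These also make the generating polynomial of the bases log-concave, as Anari, Oveis Gharan and Vinzant \cite{AOV} and Br\"and\'en and Huh \cite{BH} showed.
Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX} recently proved a negative correlation inequality for the parts of a partition of a basis of a representable matroid.
One might conclude from these results that positive correlation in matroids is always weak, or that it is weak at least over small fields.
Our two main theorems show that this is not so.

\begin{theorem}\label{thm:limits}
The scaling limits of any field $\KK$ are exactly the log-concave probability measures. The class of all matroids has the same scaling limits.
\end{theorem}

Recall that a probability measure is \emph{log-concave} if it has a log-concave density on the affine hull of its support.
Thus every Gaussian measure is a scaling limit of binary matroids, and so is the uniform measure on every convex body.
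This holds although the support of a count vector is very special: the facet normals of its convex hull are $0/1$-vectors up to sign.
In particular, the correlation coefficient in Question~\ref{Q:sets} has supremum $1$; see Corollary~\ref{cor:events}.

\begin{theorem}\label{thm:total}
Every field $\KK$ satisfies $r^{1/2-o(1)}\le\tau_\KK(r)\le\sqrt r$ as $r\to\infty$.
\end{theorem}

The upper bound is an easy consequence of \cite{AOV,BH}. The new part is that its exponent is attained.
The differences in Definition~\ref{def:tau} add up to $-1$, so their absolute values add up to $2\tau(M;i)+1$.
This is an absolute row sum of the influence matrix of \cite{ALO}, and a uniform bound on such sums is known as $\ell_\infty$-independence \cite{KKS}.
The sum equals $1$ for spanning trees. By Theorem~\ref{thm:total} it is unbounded over every field.
We do not determine the constant $\beta_\KK$ itself.

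Section~\ref{sec:general} contains the bounds that hold for all matroids.
In Section~\ref{sec:linear} we construct our main tool, a configuration in which the rank of a random sample is almost an affine function of its size, with any prescribed slope between $0$ and $1$.
A lower bound on such a rank acts on the counts as a linear inequality with real coefficients.
In Section~\ref{sec:walls} we use this to cut out an arbitrary polytope.
In Section~\ref{sec:chain} we join such configurations into a chain that amplifies the effect of one element. Theorem~\ref{thm:final} collects the results.

Some ingredients have predecessors.
That truncation can create positive correlation is known from an example of Seymour, Winkler and Sudan; see \cite{FM,HSW}.
The chain is an iterated free product in the sense of Crapo and Schmitt \cite{CS}, adapted to finite fields.
The use of many unlikely thresholds in Section~\ref{sec:linear} is in the spirit of the tribes function of Ben-Or and Linial \cite{BL}.

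\section{The count vectors and the total correlation of a matroid}\label{sec:general}
\noindent
The total correlation can be expressed through counts, namely
\begin{equation}\label{eq:tau}
\tau(M;i)=\max_{S\not\ni i}\ \Bigl(\EE\bigl(|B\cap S|\bigm| i\in B\bigr)-\EE\bigl(|B\cap S|\bigm| i\notin B\bigr)\Bigr)\enspace .
\end{equation}

\begin{example}
In a uniform matroid all pairs are negatively correlated, so $\tau=0$.
The count vectors are hypergeometric and their coordinates have non-positive covariances.
\end{example}

It is convenient to give the elements positive weights and to choose a basis with probability proportional to the product of its weights.
This changes neither the scaling limits of a field nor $\tau_\KK(r)$.
Indeed, we may approximate the weights by rational numbers, clear the denominators, and replace an element of weight $w$ by $w$ parallel copies.
The element $i$ in \eqref{eq:tau} need not be copied, as its weight does not affect the conditional distributions.

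The set of scaling limits of a class is closed under translations, dilations, coordinate projections and, by a diagonal argument, weak limits.
Count vectors add as independent random vectors when we form the direct sum of matroids and unite corresponding sets.

The generating polynomial of the bases is Lorentzian, and it remains so when variables are scaled or identified \cite{BH}.
We need two consequences. The first goes back to Stanley \cite{Sta} for regular matroids.

\begin{theorem}[\cite{BH}, see also \cite{AOV}]\label{thm:BH}
Let $M$ be a weighted matroid of rank $r\ge1$.
\begin{enumerate}[(a)]
\item If $X$ is a count vector, then $\Pr(X=x)$ is a log-concave sequence without internal zeros in each coordinate of $x$, when the other coordinates are fixed.
\item For every set $S$ the function $t\mapsto(\EE\, t^{|B\cap S|})^{1/r}$ is concave for $t>0$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:upper}
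A matroid $M$ of rank $r$ satisfies $\tau(M;i)\le\sqrt r$.
\end{proposition}
\begin{proof}
Choose the weight of $i$ such that $\Pr(i\in B)=\frac12$, and let $X=|B\cap S|$.
The second derivative at $t=1$ in Theorem~\ref{thm:BH}(b) gives $\Var X\le\EE X-(\EE X)^2/r\le r/4$.
The difference in \eqref{eq:tau} equals $4\Cov(\mathbf 1_{i\in B},X)$, which is at most $\sqrt r$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:moments}
In Definition~\ref{def:limit} the covariance matrix of $X_n/\sigma_n$ converges to that of $\mu$.
\end{lemma}
\begin{proof}
Let $Y_n$ be a coordinate of $(X_n-z_n)/\sigma_n$. By tightness there is an $R$ with $\Pr(|Y_n|\ge R)\le\frac14$ for all $n$.
The distribution of $Y_n$ is a log-concave sequence by Theorem~\ref{thm:BH}(a) for a single set, and hence so are its two sequences of tail sums.
Each of these drops by a factor of at least $3$ across $[-R,R]$.
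So both tails of $Y_n$ decay exponentially, uniformly in $n$, and all moments converge.
\end{proof}

We write $\varphi_\Sigma$ for the centered Gaussian density with covariance matrix $\Sigma$, and recall the local limit theorem \cite[\S22]{BR}.
Let $Y,Y_1,Y_2,\dots$ be independent and identically distributed in $\ZZ^d$ with covariance matrix $\Sigma$.
Suppose that $Y$ is \emph{aperiodic}, i.e., the differences of its values generate $\ZZ^d$. Then
\begin{equation}\label{eq:llt}
\sup_{y\in\ZZ^d}\Bigl|\,m^{d/2}\Pr(Y_1+\dots+Y_m=y)-\varphi_\Sigma\Bigl(\frac{y-m\EE Y}{\sqrt m}\Bigr)\Bigr|\longrightarrow0\enspace .
\end{equation}

Theorem~\ref{thm:BH}(a) gives log-concavity only in finitely many directions.
The next statement reaches all directions with the help of the examples that we construct later.

\begin{proposition}\label{prop:converse}
Suppose that every Gaussian measure, in every dimension, is a scaling limit of matroids. Then every scaling limit of matroids is log-concave.
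\end{proposition}
\begin{proof}
Let $\mu$, $X_n$, $z_n$ and $\sigma_n$ be as in Definition~\ref{def:limit}. For a positive definite matrix $\Sigma$ of size $k+1$ put
\[
F(t,x)\coloneqq\int\varphi_\Sigma(t,x-z)\,d\mu(z)\qquad\text{for }(t,x)\in\RR\times\RR^k\enspace .
\]
We claim that
\begin{equation}\label{eq:F}
F(0,x)^2\ge F(1,x)\cdot F(-1,x)\enspace .
\end{equation}
By continuity it suffices to prove this for a dense set of matrices $\Sigma$.
By the hypothesis and Lemma~\ref{lem:moments} we may assume that $\Sigma=s\cdot\Cov(Y)$, where $s>0$ and $Y$ is a count vector of $k+1$ sets.
We may also assume that $Y$ is aperiodic. For this take the direct sum of many copies of its matroid, and for each of the sets add a summand $U_{1,2}$ with exactly one element in that set.

Let $Y^{(n)}$ be the sum of $\lfloor s\sigma_n^2\rfloor$ independent copies of $Y$, independent of $X_n$.
Then $X_n'=(0,X_n)+Y^{(n)}$ is a count vector of a direct sum.
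Condition on $X_n$ and apply \eqref{eq:llt}. This shows that $\sigma_n^{k+1}\Pr(X'_n=y_n)\to F(t,x)$ for all lattice points $y_n$ with $(y_n-(0,z_n)-\EE Y^{(n)})/\sigma_n\to(t,x)$.
Now \eqref{eq:F} follows from Theorem~\ref{thm:BH}(a) for the first coordinate of $X'_n$.

Fix $v\in\RR^k$ and $\varepsilon,R>0$. Let $G_0$ and $G$ be independent standard Gaussians in $\RR$ and $\RR^k$, and let $\Sigma$ be the covariance matrix of $(RG_0,\ \varepsilon G-RG_0v)$.
Then $F(t,x)$ is proportional to $e^{-t^2/2R^2}f(x+tv)$, where $f=\mu*\varphi_{\varepsilon^2I}$.
As $R\to\infty$, inequality \eqref{eq:F} becomes $f(x)^2\ge f(x+v)f(x-v)$.
Hence the positive continuous function $f$ is log-concave.
Let $\varepsilon\to0$. Weak limits of log-concave measures are log-concave \cite{Bor}, so $\mu$ is log-concave.
\end{proof}

\section{Examples of configurations with an almost linear rank}\label{sec:linear}
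\noindent
A configuration over a prime field is also one over each of its extensions. So from now on $\KK$ is $\FF_p$ or $\QQ$.
A \emph{configuration} is a finite family of vectors with positive weights; repetitions are allowed.
A \emph{sample} $A$ of a configuration contains each vector a Poisson number of times, independently, with mean equal to its weight.
We write $n$ for the size of $A$, $\rho$ for its rank and $\nu=n-\rho$ for its nullity.
If $\lambda$ is the total weight, then $\EE n=\Var n=\lambda$.

A \emph{random vector} of $\FF_p^d$ is a uniformly distributed one.
A random vector of $\QQ^d$ is uniformly distributed on $\{1,\dots,H\}^d$, where $H$ tends to infinity after all other parameters have been fixed.
Over $\QQ$ all probabilities that involve random vectors are meant in this limit.
For an integer $g\ge0$ we put
\[
\kappa(g)\coloneqq\prod_{j>g}(1-p^{-j})\ \text{ if }\KK=\FF_p\qquad\text{and}\qquad\kappa(g)\coloneqq1\ \text{ if }\KK=\QQ\enspace ,
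\]
and we put $\kappa(g)\coloneqq0$ for $g<0$.
Note that $\kappa$ is non-decreasing with $\kappa(0)>0$ and $\kappa(g)\to1$.
The next two lemmas replace generic lifts and truncations, which need not exist over a finite field.

\begin{lemma}\label{lem:lift}
Let $v_1,\dots,v_n\in W$ have nullity $\nu$, let $y_1,\dots,y_n$ be independent random vectors of $V$, and let $U\subseteq V$ be a subspace of codimension $d$.
The vectors $y_j+v_j\in V\oplus W$ are linearly independent modulo $U$ with probability $\kappa(d-\nu)/\kappa(d)$.
\end{lemma}
\begin{proof}
The relations $\sum_j a_jv_j=0$ form a space of dimension $\nu$.
Independence means that the map $a\mapsto\sum_j a_jy_j$ from this space to $V/U$ is injective. This requires $\nu\le d$.
In that case the map is uniformly distributed over $\FF_p$, and hence injective with probability $\prod_{j=d-\nu+1}^d(1-p^{-j})$.
Over $\QQ$ it fails to be injective only if a certain non-zero polynomial in the $y_j$ vanishes, which has probability $O(1/H)$.
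\end{proof}

\begin{lemma}\label{lem:truncate}
Let $A$ be a random family of vectors from a configuration in $V$, with any distribution. Let $\rho$ be its rank and $t\ge0$ an integer.
There is a linear map $\phi\colon V\to\KK^t$ such that the defect $\delta=\min\{\rho,t\}-\rank\phi(A)$ satisfies $\EE(2^\delta-1)\le\EE\,2^{-|t-\rho|}$.
\end{lemma}
\begin{proof}
Over $\QQ$ a generic map has $\delta=0$ for all $A$.
Over $\FF_p$ fix $A$ and choose $\phi$ uniformly.
Its restriction to the span of $A$ is a uniform $t\times\rho$ matrix.
The defect is the dimension of its kernel if $\rho\le t$, and of its left kernel otherwise.
The expected number $\EE(p^\delta-1)$ of non-zero vectors in that space is at most $p^{-|t-\rho|}$.
Now average over $A$ and fix a map that is at least as good as the average.
\end{proof}

We come to the main tool.
A truncation far out in the tail lowers the slope of the rank a little, and the noise that it adds is much smaller than the change of slope.
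We repeat this on many scales.

\begin{lemma}\label{lem:linear}
Let $1\ge c_1\ge\dots\ge c_N>0$ and $\eta>0$.
There are linear maps $V_1\to V_2\to\dots\to V_N$ and a configuration in $V_1$ of rational total weight $\lambda$ such that the rank $\rho_\ell$ of the image of a sample in $V_\ell$ satisfies
\[
\Var(\rho_\ell-c_\ell\, n)\le\eta\lambda\qquad\text{for }1\le\ell\le N\enspace .
\]
\end{lemma}
\begin{proof}
To a configuration we assign its \emph{slope} $s=\Cov(\rho,n)/\lambda$ and its \emph{variance} $v=\Var(\rho)/\lambda$.
Both are unchanged when we pass to a direct sum of copies, and
\begin{equation}\label{eq:error}
\Var(\rho-c\,n)/\lambda=(v-s^2)+(s-c)^2\enspace .
\end{equation}
A single non-zero vector of rational weight $w$ has $s=e^{-w}$ and $v=e^{-w}(1-e^{-w})/w$. Both tend to $1$ as $w\to0$.

Fix $\theta>0$. Let $G$ be a standard Gaussian, $\varepsilon=\Pr(G>\theta)$ and $u=\Var(\min\{G,\theta\})$.
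Gaussian integration by parts gives $\Cov(G,\min\{G,\theta\})=1-\varepsilon$.
It follows that $(1-\varepsilon)^2\le u\le1$ and $u=1-2\varepsilon+\Var((G-\theta)_+)$.
From $\Pr(G>\theta+x)\le\varepsilon e^{-\theta x}$ for $x\ge0$ we get $\EE(G-\theta)_+^2\le2\varepsilon/\theta^2$. Hence
\begin{equation}\label{eq:noise}
0\le u-(1-\varepsilon)^2\le2\varepsilon/\theta^2\enspace .
\end{equation}

One step of the construction is the following.
Given a configuration with parameters $\lambda$, $s$ and $v>0$, take the direct sum of $b$ copies and apply to its sample Lemma~\ref{lem:truncate} with $t=\lfloor b\,\EE\rho+\theta\sqrt{b\lambda v}\rfloor$.
Center the size and the rank of the sample of the direct sum and divide them by $\sqrt{b\lambda}$.
As $b\to\infty$ they converge in distribution, with bounded fourth moments, to a Gaussian pair $(Z,\sqrt v\,G)$ with $\Cov(Z,\sqrt v\,G)=s$.
The defect has a bounded second moment. So the rank of the image, normalized in the same way, converges to $\sqrt v\min\{G,\theta\}$, jointly with the size and together with all second moments.
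Therefore slope and variance of the image tend to $(1-\varepsilon)s$ and $uv$.

Let $j_\ell$ be the largest integer $j$ with $(1-\varepsilon)^j\ge c_\ell$. Then
\[
j_1\le\dots\le j_N,\qquad j_\ell\,\varepsilon\le\log(1/c_N)\qquad\text{and}\qquad 0\le(1-\varepsilon)^{j_\ell}-c_\ell\le\varepsilon\enspace .
\]
Start with a single vector of small weight and perform $j_N$ steps.
In each step take $b$ copies of all earlier spaces and maps as well.
The result is a sequence of linear maps in which the image after $j$ steps has slope and variance as close as we like to $(1-\varepsilon)^j$ and $u^j$, for all $j\le j_N$.
Let $V_\ell$ be the space after $j_\ell$ steps, and take the image of the configuration in $V_1$.
By \eqref{eq:noise} we have $u^j-(1-\varepsilon)^{2j}\le2j\varepsilon/\theta^2$.
So, up to an arbitrarily small error, \eqref{eq:error} bounds $\Var(\rho_\ell-c_\ell\, n)/\lambda$ by $2\log(1/c_N)/\theta^2+\varepsilon^2$.
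This is less than $\eta$ if $\theta$ is large.
\end{proof}

\section{Examples of matroids with prescribed scaling limits}\label{sec:walls}
\noindent
Consider a polytope with the origin in its interior,
\[
Q=\{z\in\RR^k\mid\langle u_\ell,z\rangle\ge-1\text{ for }1\le\ell\le N\}\enspace ,
\]
and fix $a>0$.
We will construct a configuration whose bases are, with few exceptions, the samples whose normalized count vector lies in $aQ$.

The vectors come in $k+1$ types $j=0,\dots,k$. Put $u_{\ell,0}=0$ and
\[
c_{\ell,j}\coloneqq1-\frac{\ell}{N+1}+\xi\, u_{\ell,j}\enspace ,
\]
where $\xi>0$ is so small that $1>c_{1,j}>\dots>c_{N,j}>0$ for every $j$.
Let $\eta>0$ be smaller than all $c_{N,j}^2$, and apply Lemma~\ref{lem:linear} to each of these $k+1$ sequences.
After taking direct sums of copies, the $k+1$ configurations have the same total weight $\lambda$, and $\lambda$ is an integer.
Now form the direct sum of $2m$ copies of each of them, together with their maps.
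We obtain linear maps $V_1\to\dots\to V_N$ and a configuration $\cP$ in $V_1$ of total weight $r=2m(k+1)\lambda$.
Let $\bar\rho_\ell$ be the expected rank in $V_\ell$ of a sample of $\cP$.

Let $A$ be a sample of $\cP$ conditioned to have size $r$. Equivalently, $A$ consists of $r$ independent draws with probabilities proportional to the weights.
Let $n_j$ be the number of draws of type $j$, let $Z_j=(n_j-2m\lambda)/\sqrt r$, and let $\rho_\ell$ be the rank of $A$ in $V_\ell$.
The numbers $n_j$ are multinomial with equal cell probabilities.
So for $m\to\infty$ the vector $Z=(Z_1,\dots,Z_k)$ converges to a non-degenerate centered Gaussian vector $Z_\infty$, whose distribution depends only on $k$.
Since $Z_0+\dots+Z_k=0$, we have
\begin{equation}\label{eq:rank}
\rho_\ell=\bar\rho_\ell+\xi\sqrt r\,\langle u_\ell,Z\rangle+D_\ell\enspace ,\quad\text{where}\quad
D_\ell\coloneqq\rho_\ell-\bar\rho_\ell-\sum_{j=0}^kc_{\ell,j}(n_j-2m\lambda)\enspace .
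\end{equation}

The error $D_\ell$ is small. To see this, split $\cP$ into two equal direct summands and write $D_\ell=D'+D''$ accordingly.
Before the conditioning, $D'$ and $D''$ have mean zero and variance at most $\eta r/2$.
The conditioning changes the distribution of the sample of one summand by a density that is bounded by
\[
\frac{\max_x\Pr(\mathrm{Poisson}(r/2)=x)}{\Pr(\mathrm{Poisson}(r)=r)}\enspace .
\]
This tends to $\sqrt2$. Hence, for large $m$,
\begin{equation}\label{eq:D}
\EE D_\ell^2\le4\eta r\enspace .
\end{equation}

Put $s_\ell=\lceil\bar\rho_\ell-\xi a\sqrt r\,\rceil$ and $s_{N+1}=0$.
By the choice of $\eta$ the number $\bar\rho_N$ is a positive multiple of $m$. So $r\ge s_1\ge\dots\ge s_N\ge0$ for large $m$.
We consider linear maps $\Psi\colon V_1\to\KK^{s_1}$ whose $h$-th coordinate factors through $V_\ell$ for $s_{\ell+1}<h\le s_\ell$.
Let $\cE$ be the event that $\Psi(A)$ spans $\KK^{s_1}$.
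The first $s_\ell$ coordinates all factor through $V_\ell$. Therefore
\begin{equation}\label{eq:necessary}
\cE\ \text{ implies that }\rho_\ell\ge s_\ell\text{ for all }\ell\enspace .
\end{equation}
Conversely, $\Psi$ can be chosen such that
\begin{equation}\label{eq:sufficient}
\Pr\bigl(\rho_\ell\ge s_\ell+r^{1/4}\text{ for all }\ell,\text{ but $\cE$ fails}\bigr)\le N\,2^{-r^{1/4}}\enspace .
\end{equation}
Indeed, over $\FF_p$ fix $A$ with these ranks and choose the coordinates one after the other, as uniform linear forms on the respective spaces $V_\ell$.
On the span of $A$ the $h$-th coordinate depends linearly on the earlier ones with probability at most $2^{h-1-\rho_\ell}$.
Sum over $h$, average over $A$ and fix a good $\Psi$.
Over $\QQ$ generic linear forms work for all such $A$ at once.

Let $\varepsilon>0$. Suppose that $|\langle u_\ell,Z\rangle+a|>\varepsilon$ and $|D_\ell|\le\xi\varepsilon\sqrt r/2$.
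For large $m$, equation \eqref{eq:rank} then shows that $\rho_\ell-s_\ell$ has the sign of $\langle u_\ell,Z\rangle+a$ and absolute value at least $r^{1/4}$.
Thus \eqref{eq:D}, \eqref{eq:necessary}, \eqref{eq:sufficient} and Chebyshev's inequality give
\begin{equation}\label{eq:symdiff}
\limsup_{m\to\infty}\ \Pr\bigl(\cE\mathbin{\triangle}\{Z\in aQ\}\bigr)\le\sum_{\ell=1}^N\Pr\bigl(|\langle u_\ell,Z_\infty\rangle+a|\le\varepsilon\bigr)+\frac{16N\eta}{\xi^2\varepsilon^2}\enspace .
\end{equation}
The right hand side becomes arbitrarily small if we choose first $\varepsilon$ and then $\eta$ small.

Our example is the configuration in $\KK^{s_1}\oplus\KK^{r-s_1}$ that consists of the vectors $(\Psi(v),y)$.
Here $v$ runs through $\cP$ and $y$ through the values of a random vector of $\KK^{r-s_1}$.
The weight of such a vector is the weight of $v$ times the probability of $y$.
Let $S_j$ be the set of those vectors for which $v$ has type $j$.

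A weighted random basis consists of $r$ independent draws that are conditioned to be linearly independent.
By Lemma~\ref{lem:lift}, given $A$ the draws are independent with probability $\kappa(0)/\kappa(r-s_1)$ if $\cE$ holds, and with probability $0$ otherwise.
So the normalized count vector of $S_1,\dots,S_k$ is distributed as $Z$ conditioned on $\cE$.
The probability $\Pr(Z_\infty\in aQ)$ is positive and does not depend on $\eta$.
By \eqref{eq:symdiff}, the distribution of $Z_\infty$ conditioned on $aQ$ is therefore a scaling limit of $\KK$.
This leads to the following.

\begin{proposition}\label{prop:all}
Every log-concave probability measure is a scaling limit of $\KK$.
\end{proposition}
\begin{proof}
Dilate the limit above by $1/a$ and let $a\to0$. This gives the uniform measure on $Q$.
Translations and weak limits give the uniform measures on all convex bodies, in all dimensions.

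The remaining approximation is standard.
Convolve a log-concave measure with a narrow Gaussian and condition on a large closed ball $C$.
This shows that it is a weak limit of measures on balls $C$ with density proportional to $e^{-f}$, where $f\ge0$ is convex and continuous on $C$.
For an integer $s>\max f$ the set $\{(x,y)\in C\times\RR^s\mid\|y\|\le1-f(x)/s\}$ is a convex body.
The projection of its uniform measure to $C$ has density proportional to $(1-f/s)^s$, which converges uniformly to $e^{-f}$.
\end{proof}

\begin{corollary}\label{cor:events}
Let $\KK$ be a field and $\varepsilon>0$.
\begin{enumerate}[(a)]
\item Every positive semidefinite matrix with unit diagonal is within $\varepsilon$ of the correlation matrix of a count vector of a $\KK$-representable matroid.
\item Let $0<x<1$. There is a $\KK$-representable matroid with disjoint sets $S$ and $T$, and there are thresholds $s$ and $t$, such that each of the two events $|B\cap S|\ge s$ and $|B\cap T|\ge t$, and also their intersection, has a probability within $\varepsilon$ of $x$.
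\end{enumerate}
\end{corollary}
\begin{proof}
For (a) apply Proposition~\ref{prop:all} and Lemma~\ref{lem:moments} to a Gaussian measure.
For (b) apply Proposition~\ref{prop:all} to the distribution of $(G,G)$, where $G$ is a standard Gaussian.
\end{proof}

\section{Examples of matroids with large total correlation}\label{sec:chain}
\noindent
A single element is invisible in a scaling limit, so Theorem~\ref{thm:total} needs a second construction.
We arrange blocks of geometrically growing size such that the nullity of each block fills the corank that the previous blocks leave open.
If the rank of a block fluctuates about three times as much as its nullity, and almost in proportion to it, then a change of the corank is about tripled in every block.

Fix $0<\varepsilon<\frac12$. For $0<q<1$ a \emph{$q$-sample} of a configuration is a sample whose distribution is reweighted by $q^\nu$.
A $q$-sample of a direct sum consists of independent $q$-samples of the summands.
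Take a configuration $\cP$ from Lemma~\ref{lem:linear} with one slope $c_1=\frac34$ and small $\eta$.
Let $(\bar\nu,\bar\rho)$ be the mean and $\Sigma$ the covariance matrix of the pair $(\nu,\rho)$ for a $q$-sample of $\cP$.
This pair takes the values $(0,0)$, $(0,1)$ and $(1,1)$. So it is aperiodic, $\Sigma$ is positive definite and $\bar\nu>0$. Write
\[
\Sigma=\sigma^2\begin{pmatrix}1&\chi\gamma\\ \chi\gamma&\gamma^2\end{pmatrix}\qquad\text{with }\gamma>0\enspace .
\]
If we let first $q\to1$ and then $\eta\to0$, then $\gamma\to3$ and $\chi\to1$.
So we can fix $\cP$ and $q$ such that
\begin{equation}\label{eq:choice}
\gamma\ge2\qquad\text{and}\qquad\chi=\frac{2\zeta}{1+\zeta^2}\quad\text{with}\quad2^{-\varepsilon}\le\zeta<1\enspace .
\end{equation}

For $k\ge1$ put $m_k=\lceil\gamma^{2k}\rceil$ and $t_k=\lfloor m_k\bar\rho+m_{k+1}\bar\nu\rfloor$.
Apply Lemma~\ref{lem:truncate} to a $q$-sample of the direct sum of $m_k$ copies of $\cP$, and let $\cP_k$ be the image of this direct sum in $W_k=\KK^{t_k}$.
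The rank of the $q$-sample is a sum of $m_k$ independent bounded variables, and $t_k$ exceeds its mean by $\Omega(m_k)$.
Hence the map lowers the rank only with probability $e^{-\Omega(m_k)}$.
On this event the factor $q^\nu$ decreases, and otherwise it is unchanged.
So the distributions of $(\nu,\rho)$ for $q$-samples of $\cP_k$ and of the direct sum differ by $e^{-\Omega(m_k)}$ in total variation.

We now define the example. It depends on positive integers $a$ and $k_0<N$. Let
\[
V_{k_0}=\KK^a\qquad\text{and}\qquad V_{k+1}=V_k\oplus W_k\quad\text{for }k_0\le k<N\enspace .
\]
The matroid $M_{a,N}$ is given by the following configuration in $V_N$.
\begin{itemize}
\item The element $i$ is a non-zero vector of $V_{k_0}$.
\item For $k_0\le k<N$ the block $E_k$ consists of the vectors $y+v$, where $v$ runs through $\cP_k$ and $y$ through the values of a random vector of $V_k$. The weight is $q^k$ times the weight of $v$ times the probability of $y$.
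\item The block $E_N$ consists of the values $y$ of a random vector of $V_N$. The weight is $q^{N-1}m_N\bar\nu$ times the probability of $y$.
\end{itemize}
The block $E_N$ spans $V_N$, so $i$ is not a coloop and the rank is $a+O(\gamma^{2N})$.
For a basis $B$ let $d_k$ be the codimension in $V_k$ of the span of $B\cap(\{i\}\cup E_{k_0}\cup\dots\cup E_{k-1})$. Then
\[
d_{k_0}=a-\mathbf 1_{i\in B},\qquad d_{k+1}=d_k+t_k-|B\cap E_k|\qquad\text{and}\qquad d_N=|B\cap E_N|\enspace .
\]

Let $(\nu,\rho)$ belong to a $q$-sample of $\cP_k$. Let $g\ge0$ be an independent random integer whose distribution is proportional to $q^g\kappa(g)$.
For integers $d,d'\ge0$ we define
\[
T_k(d,d')\coloneqq\frac{\Pr(\nu+g=d,\ \rho-g=t_k-d')}{\kappa(d)}\qquad\text{and}\qquad h_k(d)\coloneqq\frac{\Pr(\mathrm{Poisson}(m_k\bar\nu)=d)}{\kappa(d)}\enspace .
\]
These functions do not depend on $a$, $k_0$ or $N$.

\begin{lemma}\label{lem:chain}
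Given $d_{k_0}$, the distribution of $(d_{k_0+1},\dots,d_N)$ for a weighted random basis of $M_{a,N}$ is proportional to
\[
T_{k_0}(d_{k_0},d_{k_0+1})\cdots T_{N-1}(d_{N-1},d_N)\cdot h_N(d_N)\enspace .
\]
\end{lemma}
\begin{proof}
Let $k<N$ and fix an independent set of codimension $d$ in $V_k$.
We extend it by $n'=d+t_k-d'$ elements of $E_k$.
Sum over ordered tuples, divide by $n'!$ and use Lemma~\ref{lem:lift}.
Up to a factor that depends only on $k$, the total weight of the independent extensions is
\[
q^{kn'}\ \EE\Bigl(\mathbf 1_{n=n'}\,\frac{\kappa(d-\nu)}{\kappa(d)}\Bigr)
=\frac{q^{kn'-d}}{\kappa(d)}\ \EE\bigl(\mathbf 1_{n=n'}\ q^{\nu}\cdot q^{d-\nu}\kappa(d-\nu)\bigr)\enspace ,
\]
where the expectation refers to an ordinary sample of $\cP_k$.
This is proportional to $q^{(k-1)d-kd'}\,T_k(d,d')$.
In the same way, the total weight of the completions to a basis by $d$ elements of $E_N$ is proportional to $q^{(N-1)d}\,h_N(d)$.
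In the product over all blocks the powers of $q$ telescope to $q^{(k_0-1)d_{k_0}}$, which is constant given $d_{k_0}$.
\end{proof}

Next we rescale. At level $k$ we identify the integer $d$ with the interval of length $1/\sqrt{m_k}$ and center $(d-m_k\bar\nu)/\sqrt{m_k}$.
This turns $m_kT_k(d,d')$, with $d$ at level $k$ and $d'$ at level $k+1$, into a step function $F_k(x,y)$ on $\RR^2$.
It turns $\sqrt{m_k}\,h_k$ into a step function $H_k$ on $\RR$.
Both are set to zero where $d$ or $d'$ is negative.

\begin{lemma}\label{lem:kernel}
As $k\to\infty$, the function $F_k$ converges in $L^2(\RR^2)$ to $F(x,y)=\varphi_\Sigma(x,-\gamma y)$.
Moreover $H_k\to\varphi_{\bar\nu}$ and $xH_k\to x\varphi_{\bar\nu}$ in $L^2(\RR)$.
\end{lemma}
\begin{proof}
We first show that $F_k\to F$ uniformly.
The local limit theorem \eqref{eq:llt} holds for $(\nu,\rho)$ in the direct sum of $m_k$ copies of $\cP$.
It holds for $\cP_k$ as well, because the error in total variation is exponentially small.
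It survives the addition of $(g,-g)$, because the distribution of $g$ is fixed and $\varphi_\Sigma$ is bounded and uniformly continuous.
We have $t_k-d'-m_k\bar\rho=-(d'-m_{k+1}\bar\nu)+O(1)$ and $m_{k+1}/m_k\to\gamma^2$, which gives the second argument $-\gamma y$.
Finally, the factor $1/\kappa(d)$ is bounded and tends to $1$ uniformly for bounded $x$, while $F$ vanishes at infinity.

The functions $F_k$ are bounded in $L^1$, and so $\|F_k-F\|_2^2\le\|F_k-F\|_\infty\|F_k-F\|_1\to0$.
The same argument applies to $H_k$ and $xH_k$, since $H_k\to\varphi_{\bar\nu}$ uniformly by Stirling's formula and $\int(1+x^2)H_k$ is bounded.
\end{proof}

\begin{proposition}\label{prop:lower}
There is a constant $c>0$, depending on $\varepsilon$ and $\KK$, such that $\tau_\KK(r)\ge c\,r^{1/2-\varepsilon}$ for all large $r$.
\end{proposition}
\begin{proof}
We regard $F_k$ and $F$ as operators $f\mapsto\int f(x)F_k(x,\cdot)\,dx$ on $L^2(\RR)$.
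By Lemma~\ref{lem:kernel} we have $F_k\to F$ in the operator norm.
The kernel $F$ is proportional to
\[
\exp\Bigl(-\frac{x^2+2\chi xy+y^2}{2\sigma^2(1-\chi^2)}\Bigr)\enspace .
\]
Mehler's formula states that for the orthonormal Hermite functions $\psi_j$ the sum $\sum_j(-\zeta)^j\psi_j(x)\psi_j(y)$ is proportional to $\exp\bigl(-\frac{(1+\zeta^2)(x^2+y^2)+4\zeta xy}{2(1-\zeta^2)}\bigr)$.
By \eqref{eq:choice} this is our kernel up to a dilation.
So, after multiplying $F$ and all $F_k$ by one constant, $F$ has an orthonormal basis of eigenfunctions with eigenvalues $(-\zeta)^j$.
We denote it again by $\psi_0,\psi_1,\dots$. Here $\psi_0$ is a centered Gaussian and $\psi_1$ is a multiple of $x\psi_0$.

We pass to the exterior square of $L^2(\RR)$.
There $\wedge^2F$ has the unit eigenvector $\omega=\psi_0\wedge\psi_1$ with eigenvalue $-\zeta$, and it has norm $\zeta^2$ on the orthogonal complement of $\omega$.
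For $0<\beta\le1$ let $\Gamma$ be the cone of all vectors $s\omega+\omega'$ with $s\ne0$, $\omega'\perp\omega$ and $\|\omega'\|\le\beta|s|$.
The vectors $\Omega_N=H_N\wedge xH_N$ converge to $\varphi_{\bar\nu}\wedge x\varphi_{\bar\nu}$, whose inner product with $\omega$ is $\langle\varphi_{\bar\nu},\psi_0\rangle\langle x\varphi_{\bar\nu},\psi_1\rangle\ne0$.
Hence we can fix $\beta$ and $c_1>0$ such that
\begin{equation}\label{eq:test}
|\langle\alpha,\Omega_N\rangle|\ge c_1\,|\langle\alpha,\omega\rangle|\qquad\text{for all $\alpha\in\Gamma$ and all large $N$}\enspace .
\end{equation}
Choose $\delta>0$ with $\zeta^2\beta+2\delta\le\beta(\zeta-2\delta)$ and $\zeta-2\delta\ge\zeta^2(1+\delta)^2$.
Then fix $k_0$ so large that the following two conditions hold.
\begin{enumerate}[(i)]
\item For $k\ge k_0$ we have $\|F_k\|\le1+\delta$ and $\|\wedge^2F_k-\wedge^2F\|\le\delta$.
\item There are step functions $f$ and $f'$ at level $k_0$, supported on a finite range $0\le d\le D$, with $f\wedge f'\in\Gamma$.
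\end{enumerate}
For (ii) approximate $\psi_0$ and $\psi_1$. From now on the constants $c_2,c_3,\dots>0$ do not depend on $N$.

Let $k\ge k_0$ and $s\omega+\omega'\in\Gamma$. This vector has norm at most $2|s|$.
By (i), its image under $\wedge^2F_k$ has an $\omega$-coefficient of absolute value at least $(\zeta-2\delta)|s|$, and an orthogonal part of norm at most $(\zeta^2\beta+2\delta)|s|$.
In particular, the image lies in $\Gamma$ again.

Let $f_d$ be the image of the indicator function of $d$ at level $k_0$ under $F_{k_0},\dots,F_{N-1}$, applied in this order.
The image of $f\wedge f'$ is a linear combination of the $f_d\wedge f_{d'}$ with $0\le d<d'\le D$, whose coefficients do not depend on $N$.
So by \eqref{eq:test}, for every large $N$ one of these pairs satisfies
\[
|\langle f_d\wedge f_{d'},\Omega_N\rangle|\ge c_2\,(\zeta-2\delta)^N\enspace .
\]
On the other hand $0<\langle f_d,H_N\rangle\le c_3(1+\delta)^N$ for all $d\ge0$. The positivity holds because $T_k(d,d+t_k)>0$, as the empty sample shows.
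Put $e(d)=\langle f_d,xH_N\rangle/\langle f_d,H_N\rangle$. For the pair above we obtain
\[
|e(d')-e(d)|=\frac{|\langle f_d\wedge f_{d'},\Omega_N\rangle|}{\langle f_d,H_N\rangle\,\langle f_{d'},H_N\rangle}\ge c_4\,\zeta^{2N}\enspace .
\]
Hence there is an $a$ with $1\le a\le D$ and $|e(a)-e(a-1)|\ge c_4\,\zeta^{2N}/D$.

Consider the matroid $M_{a,N}$ for this $a$.
By Lemma~\ref{lem:chain} the number $e(d)$ is the expectation of $(d_N-m_N\bar\nu)/\sqrt{m_N}$ given $d_{k_0}=d$.
Since $\zeta\ge\gamma^{-\varepsilon}$ by \eqref{eq:choice}, we get
\[
\Bigl|\,\EE\bigl(|B\cap E_N|\bigm| i\in B\bigr)-\EE\bigl(|B\cap E_N|\bigm| i\notin B\bigr)\Bigr|\ \ge\ c_5\,\gamma^N\zeta^{2N}\ \ge\ c_5\,(\gamma^{2N})^{1/2-\varepsilon}\enspace .
\]
The difference for $E_N$ and the one for the complement of $E_N\cup\{i\}$ add up to $-1$.
So \eqref{eq:tau} gives $\tau(M_{a,N};i)\ge c_5(\gamma^{2N})^{1/2-\varepsilon}-1$.
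The rank of $M_{a,N}$ is at most $c_6\gamma^{2N}$. Given $r$, take the largest $N$ with $c_6\gamma^{2N}\le r$.
\end{proof}

The last theorem puts the examples and the general bounds together. It contains Theorems~\ref{thm:limits} and~\ref{thm:total}.

\begin{theorem}\label{thm:final}
Let $\cC$ be a class of matroids that contains all matroids representable over some fixed field.
Then the scaling limits of $\cC$ are exactly the log-concave probability measures.
Moreover, the supremum of $\tau(M;i)$ over the matroids $M\in\cC$ of rank at most $r$ lies between $r^{1/2-o(1)}$ and $\sqrt r$.
\end{theorem}
\begin{proof}
Every log-concave measure is a scaling limit of $\cC$ by Proposition~\ref{prop:all}.
In particular the hypothesis of Proposition~\ref{prop:converse} holds, and so there are no other scaling limits.
The bounds on the total correlation are Proposition~\ref{prop:upper} and Proposition~\ref{prop:lower}, in which $\varepsilon$ was arbitrary.
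\end{proof}

\end{document}
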